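# A short proof of global existence and the incompressible limit for planar compressible MHD with large bulk viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Wu and Zhong proved that the isentropic compressible MHD equations in the plane have global weak solutions for large data with vacuum, provided the bulk viscosity is large. They also proved that these solutions converge to an incompressible flow as the bulk viscosity tends to infinity. We give a short proof of both results, based on two energy identities, Wente's inequality and a truncation of the effective flux. The required bulk viscosity drops from a triple to a single exponential of a power of the energy.

## 1. Results

On $\mathbb R^2\times(0,\infty)$ consider

$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\\
&(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla P=\mathcal Lu+\operatorname{div}S,\\
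&B_t-\nu\Delta B=\partial_k(B^ku-u^kB),\qquad \operatorname{div}B=0 .
\end{aligned}\tag{1}
$$

Here $P=a\rho^\gamma$, $\mathcal L=\mu\Delta+(\mu+\lambda)\nabla\operatorname{div}$ and $S=B\otimes B-\frac12|B|^2I$, with $a,\mu,\nu>0$, $\gamma>1$ and $\mu+\lambda\ge0$. The state at infinity is $(\tilde\rho,0,0)$ with $\tilde\rho>0$.

We write $\|\cdot\|_q$ for the $L^q(\mathbb R^2)$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\mathbb P$ for the Leray projection. Put

$$
\kappa=2\mu+\lambda\ge\mu,\qquad \theta=\operatorname{div}u,\qquad \omega=\partial_1u^2-\partial_2u^1,
$$

$$
p=P(\rho)-P(\tilde\rho),\qquad F=\kappa\theta-p,\qquad \dot g=g_t+u\cdot\nabla g,\qquad\sigma=\min\{1,t\}.
$$

The initial energy is

$$
C_0=\int\Big(\tfrac12\rho_0|u_0|^2+\tfrac12|B_0|^2+G(\rho_0)\Big),\qquad G(\rho)=\rho\int_{\tilde\rho}^\rho\frac{P(s)-P(\tilde\rho)}{s^2}\,ds .
$$

We assume

$$
\begin{gathered}
0\le\rho_0\le\hat\rho,\qquad \operatorname{div}B_0=0,\\
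C_0+\mu\|\nabla u_0\|^2+(\mu+\lambda)\|\operatorname{div}u_0\|^2+\nu\|\nabla B_0\|^2\le M .
\end{gathered}\tag{2}
$$

Finite energy forces $\tilde\rho\le\hat\rho$. On $[0,2\hat\rho]$, $G(\rho)$ is comparable to $(\rho-\tilde\rho)^2$.

As in [17], a *weak solution* takes the initial data and has $(\rho-\tilde\rho,\rho u,B)\in C([0,\infty);H^{-1})$, $\nabla u,\nabla B\in L^2(0,\infty;L^2)$ and $\operatorname{div}B=0$. It satisfies (1) in *integrated form*: between any times $0\le t_1\le t_2$, against $C^1$ test functions with bounded support in $x$.

**Theorem 1.** There is $D=D(\tilde\rho,\hat\rho,a,\gamma,\mu,\nu)$ such that, if (2) holds and

$$
\lambda\ge(2+M)^D\exp\{D(1+C_0)^3\},\tag{3}
$$

then (1) has a global weak solution with $0\le\rho\le2\hat\rho$ and

$$
\begin{aligned}
&(\rho-\tilde\rho,\sqrt\rho u,B)\in C([0,\infty);L^2),\qquad (u,B)\in L^\infty(0,\infty;H^1),\\
&\big(\nabla^2\mathbb Pu,\ \nabla(F-\tfrac12|B|^2),\ \sqrt\rho\dot u,\ B_t,\ \nabla^2B\big)\in L^2(0,\infty;L^2),\\
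&\sigma^{1/2}(\sqrt\rho\dot u,B_t,\nabla^2B)\in L^\infty(0,\infty;L^2),\qquad \sigma^{1/2}(\nabla\dot u,\nabla B_t)\in L^2(0,\infty;L^2).
\end{aligned}\tag{4}
$$

**Theorem 2.** For large $\lambda$, let $(\rho_0,u_0^\lambda,B_0)$ satisfy (2), with $M$ and $v_0=\mathbb Pu_0^\lambda$ independent of $\lambda$. Let $(\rho^\lambda,u^\lambda,B^\lambda)$ be the solutions constructed in Theorem 1. Along a sequence $\lambda\to\infty$:

- $\|\rho^\lambda(t)-\varrho(t)\|\to0$ for every $t\ge0$;
- $(u^\lambda,B^\lambda)\to(v,b)$ uniformly on compact subsets of $\mathbb R^2\times(0,\infty)$.

The limit is a weak solution of the inhomogeneous incompressible MHD system with data $(\rho_0,v_0,B_0)$. Precisely, $\operatorname{div}v=\operatorname{div}b=0$, the triple $(\varrho,v,b)$ satisfies (1) in integrated form with divergence-free vector test functions, and

$$
0\le\varrho\le2\hat\rho,\quad \varrho-\tilde\rho\in C([0,\infty);L^2),\quad v,b\in L^\infty(0,\infty;H^1),\quad \nabla v,\nabla b\in L^2(0,\infty;L^2).
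$$

### Earlier work

These are Theorems 1.1 and 1.2 of Wang, Wu and Zhong [17]. There $u_0^\lambda=u_0$, and the condition on $\lambda$ is

$$\lambda\ge\exp\big\{(2+M)^{\exp\{DE^6\}}\big\},\qquad E=1+C_0.$$

It implies (3), because $(2+M)^{\exp\{DE^6\}}\ge(2+M)DE^3\ge D\log(2+M)+DE^3$. I know of no other proof of these theorems. The corresponding problem in critical Besov spaces is studied in [2].

For $B=0$ the theory is due to Danchin and Mucha [3, 4], and it was continued in the plane by Liao and Zodji [10] and Lei and Xiong [9]. The last paper also allows far-field vacuum and needs no bound on $\sqrt\lambda\|\operatorname{div}u_0\|$. Those extensions are not part of [17] and are not claimed here.

### What is new

The contribution is the simpler proof. The threshold (3) is a by-product.

| Step | In [17] | Here |
|---|---|---|
| Pressure | A space-time $L^4$ estimate and a second bootstrap hypothesis | Neither is needed, by Lemma 4 |
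| $H^1$ bound | Desjardins' logarithmic inequality, two cases, nonlinear Gronwall | Identity (12), linear Gronwall |
| Bound on $\nabla\dot u$ | Helmholtz splitting of the nonlinear terms, a second Gronwall argument | Identity (15), no splitting, no Gronwall |
| Density bound | Separate short-time and long-time arguments | One inequality |
| Continuation and density compactness | Quoted | Proved in Sections 4 and 5 |

Several ideas are borrowed.

- The two energy levels and the use of $F$ are Hoff's [6].
- The Jacobian structure of $\int F\det\nabla u$ is exploited through Hardy–BMO duality in [7, 9, 10].
- Correcting the second energy by such an integral appears in [12] and, in another form, in [17].
- For fixed viscosity and small data, Xu and Zhong [19] avoid time integrability of the pressure by $L^2$–BMO interpolation. Lemma 4 is an elementary substitute. Applied to $\kappa\theta$, it gains exactly the factor $\kappa$ needed in both energy identities.
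- The compactness argument for the density is Lions's [11].

## 2. Tools

Constants $C$ depend only on $\tilde\rho,\hat\rho,a,\gamma,\mu,\nu$. The letter $K$ denotes any quantity of the form $\big((2+M)e^{E^3}\big)^C$. Both may change from line to line. Neither depends on $\lambda$, on time, or on $\inf\rho_0$.

We use textbook Sobolev and Calderón–Zygmund inequalities, including

$$
\|g\|_4^2\le C\|g\|\|\nabla g\|,\qquad \|g\|_\infty^2\le C\|g\|\|\Delta g\|,\qquad \|g\|_\infty^3\le C\|g\|\|\nabla g\|_4^2 .\tag{5}
$$

Only two facts about evolution equations are quoted.

**Local existence** (Vol'pert–Hudjaev [16], Kawashima [8]). Let $(\rho_0-\tilde\rho,u_0,B_0)\in H^3$, $\inf\rho_0>0$ and $\operatorname{div}B_0=0$. Then (1) has a unique *strong solution* on some interval $[0,T]$, meaning

$$\inf\rho>0,\qquad(\rho-\tilde\rho,u,B)\in C([0,T];H^3),\qquad (u,B)\in L^2(0,T;H^4).$$

For fixed coefficients, $T$ depends only on an upper bound for the $H^3$ norm of the data and a positive lower bound for $\rho_0$.

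By the equations, $\dot u$ and $B_t$ then lie in $L^2(0,T;H^2)\cap H^1(0,T;L^2)$. This justifies the computations of Section 3.

**Renormalization** (DiPerna–Lions [5]). Let $\rho\ge0$ be bounded and weakly-$*$ continuous in time, let $u\in L^\infty(0,\infty;H^1)$, and suppose $\rho_t+\operatorname{div}(\rho u)=0$. Then

$$
\beta(\rho)_t+\operatorname{div}(\beta(\rho)u)=-(\rho\beta'(\rho)-\beta(\rho))\,\theta\tag{6}
$$

in integrated form for $\beta\in C^1[0,\infty)$. Approximation by $\rho\log(\rho+\varepsilon)$ extends this to $\beta=\rho\log\rho$.

### Three inequalities

For $2\times2$ matrices set $J(U,V)=\operatorname{tr}U\operatorname{tr}V-\operatorname{tr}(UV)$.

**Lemma 3** (Wente [18]). For $g\in H^2$ and vector fields $u,w\in H^1$,

$$\Big|\int gJ(\nabla u,\nabla w)\Big|\le C\|\nabla g\|\|\nabla u\|\|\nabla w\|.$$

*Proof.* We use the Fourier transform, as in Tartar [15]. With $\{f,h\}=\partial_1f\partial_2h-\partial_2f\partial_1h$, we have $J(\nabla u,\nabla w)=\{u^1,w^2\}+\{w^1,u^2\}$. So it suffices to bound $\int g_1\{g_2,g_3\}$ for Schwartz functions.

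The symbol of this form on $\xi_1+\xi_2+\xi_3=0$ has modulus

$$|\xi_2\wedge\xi_3|=|\xi_3\wedge\xi_1|=|\xi_1\wedge\xi_2|\le(|\xi_1||\xi_2||\xi_3|)^{2/3}.$$

Hence the form is bounded by $C\int h_1h_2h_3$, where $\hat h_i=|\xi|^{2/3}|\hat g_i|$. The embedding $\dot H^{1/3}\subset L^3$ gives $\|h_i\|_3\le C\|\nabla g_i\|$. ∎

**Lemma 4.** If $g=F+p\in L^2$ with $F\in H^1$ and $p\in L^\infty$, then

$$\|g\|_4^2\le C\|g\|\,(\|\nabla F\|+\|p\|_\infty).$$

*Proof.* Let $m=\|p\|_\infty$ and $f=(|F|-m)_+$. Then $0\le f\le|g|\le f+2m$. Therefore $\|f\|_4^2\le C\|g\|\|\nabla F\|$ by (5), and $\||g|-f\|_4^2\le2m\|g\|$. ∎

**Lemma 5.** For $\rho\ge0$ and $v\in H^1_{\rm loc}$ with $\rho-\tilde\rho,\sqrt\rho v,\nabla v\in L^2$,

$$\|v\|\le C\big(\|\sqrt\rho v\|+\|\rho-\tilde\rho\|\|\nabla v\|\big).$$

*Proof.* This is standard. The set $V=\{\rho<\tilde\rho/2\}$ has $|V|^{1/2}\le C\|\rho-\tilde\rho\|$. Replacing $v$ by $\min\{|v|,n\}$, we may assume $v\in H^1$. Now $\|v\|^2\le C\|\sqrt\rho v\|^2+|V|^{1/2}\|v\|_4^2$. Apply (5) and Young's inequality. ∎

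### Kinematic identities

Let $\mathcal Dg=\dot g+\theta g=g_t+\operatorname{div}(gu)$. Direct differentiation gives

$$
\frac d{dt}\int fg=\int\dot fg+\int f\,\mathcal Dg,\qquad \mathcal D(\rho g)=\rho\dot g,\qquad \mathcal D\partial_kg=\partial_k\mathcal Dg-\partial_l(g\,\partial_ku^l).\tag{7}
$$

Let $U=\nabla u$ and $J_0=J(U,U)=2\det U$. Then

$$
\nabla\dot u=\mathcal DU-\tfrac12J_0I,\qquad \mathcal DJ_0=2J(\nabla u,\nabla\dot u).\tag{8}
$$

Indeed, $\nabla\dot u=\dot U+U^2$, and $U^2=\theta U-\frac12J_0I$ by Cayley–Hamilton. The second identity follows from the first, since $\mathcal DJ_0=2J(U,\mathcal DU)-\theta J_0$ and $J(U,I)=\theta$.

Because $S$ is trace free, (8) gives

$$
\operatorname{div}\dot u=\mathcal D\theta-J_0,\qquad\operatorname{curl}\dot u=\mathcal D\omega,\qquad S:\nabla\dot u=S:\mathcal DU .
$$

## 3. A priori estimates

Call a strong solution *admissible* if its data have energy at most $E$ and satisfy (2) with $M+1$ in place of $M$. Set

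$$
X^2=\|\nabla u\|^2+\|\nabla B\|^2,\qquad Y=\|\nabla F\|+\|\nabla\omega\|,\qquad W^2=X^2+\|\sqrt\rho\dot u\|^2+\|\Delta B\|^2 .
$$

**Proposition 6.** An admissible solution on $[0,T]$ with $\rho\le2\hat\rho$ satisfies the following.

(a) $\displaystyle\sup_t\big(\|\rho-\tilde\rho\|^2+\|(u,B)\|_{H^1}^2+\kappa\|\theta\|^2\big)+\int_0^T\big(\kappa\|\theta\|^2+W^2+Y^2+\|B_t\|^2\big)\le K$.

(b) $\displaystyle\sup_t\sigma\big(W^2+\|B_t\|^2\big)+\int_0^T\sigma\big(\|\dot u\|_{H^1}^2+\|\nabla B_t\|^2\big)\le K$.

(c) $\displaystyle\int_0^T\sigma\big(\|F\|_\infty^3+\|\omega\|_\infty^3\big)\le K\kappa^{1/2}$, and $\rho\le\frac32\hat\rho\exp(K\kappa^{-1/2})$.

(d) For $\tau>0$, the $C^{1/6}(\mathbb R^2\times[\tau,T])$ norm of $(u,B)$ is bounded in terms of $K$ and $\tau$.

*Proof.* Write $w=\dot u$, and recall that $\|\nabla u\|^2=\|\theta\|^2+\|\omega\|^2$. The energy identity

$$\frac d{dt}\int\Big(\tfrac12\rho|u|^2+\tfrac12|B|^2+G(\rho)\Big)+\kappa\|\theta\|^2+\mu\|\omega\|^2+\nu\|\nabla B\|^2=0$$

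gives

$$
\|\sqrt\rho u\|^2+\|B\|^2+\|\rho-\tilde\rho\|^2+\|p\|^2+\int_0^T(X^2+\kappa\|\theta\|^2)\le CE.\tag{9}
$$

With $\nabla^\perp=(-\partial_2,\partial_1)$, the momentum and mass equations give

$$
\rho w=\nabla F+\mu\nabla^\perp\omega+\operatorname{div}S,\qquad \dot p=-\gamma P\theta .\tag{10}
$$

Thus $\|\nabla F\|_q+\|\nabla\omega\|_q\le C\|\rho w-\operatorname{div}S\|_q$ for $q=2,4$. In particular,

$$Y\le C(\|\sqrt\rho w\|+\|B\|_\infty X).$$

Apply Lemma 4 to $\kappa\theta=F+p$ and divide by $\kappa$. Together with (5) for $\omega$ and $\|\nabla u\|_4\le C(\|\theta\|_4+\|\omega\|_4)$, this yields the key bound

$$
\kappa\|\theta\|_4^2+\|\nabla u\|_4^2\le CX(1+Y).\tag{11}
$$

**Proof of (a).** Multiply the momentum equation in (10) by $w$ and use (8):

$$
\|\sqrt\rho w\|^2=-\int(\kappa\theta-p)\mathcal D\theta+\int FJ_0-\mu\int\omega\,\mathcal D\omega-\int S:\mathcal DU .
$$

Put $A_0=\int\big(\frac\kappa2\theta^2+\frac\mu2\omega^2-p\theta+S:\nabla u\big)$. By (7), the last identity becomes

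$$
A_0'+\|\sqrt\rho w\|^2=\int FJ_0-\frac12\int(\kappa\theta^2+\mu\omega^2)\theta+\gamma\int P\theta^2+\int\dot S:\nabla u .\tag{12}
$$

By Lemma 3 and (11), the first three terms on the right are at most $CX^2(1+Y)$. Since $\dot B=\nu\Delta B+B\cdot\nabla u-\theta B$, the last is at most $C(\|\Delta B\|^2+\|B\|_\infty^2X^2)$.

Next multiply the induction equation by $-\Delta B$. Integration by parts gives

$$\Big|\int(u\cdot\nabla B)\cdot\Delta B\Big|\le CX\|\nabla B\|_4^2\le CX^2\|\Delta B\|,$$

and so

$$
\frac d{dt}\|\nabla B\|^2+\nu\|\Delta B\|^2\le C(X^4+\|B\|_\infty^2X^2).
$$

Let $A=A_0+\Lambda E(1+\|\nabla B\|^2)$. By (5) and (9), $\|p\|^2+\|S\|^2\le CE(1+\|\nabla B\|^2)$. Hence we can fix a large constant $\Lambda$ such that $1+X^2+\kappa\|\theta\|^2\le CA$ and

$$
A'+W^2\le CX^2(1+Y)+CE(X^4+\|B\|_\infty^2X^2).
$$

Insert the bound for $Y$ and $\|B\|_\infty^2\le CE^{1/2}W$. The right side is then at most $CX^2+CEX^4+CE^{3/2}X^2W$. Therefore

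$$A'+\tfrac12W^2\le CE^2X^2A .$$

Since $A(0)\le CE(1+M)$, Gronwall's lemma and (9) give $\sup A+\int_0^TW^2\le K$.

By Lemma 5, $u$ and $B$ are now bounded by $K$ in $H^1$, hence in $L^4$ and $L^8$. Note that $X\le\min\{K,W\}$ and $\|B\|_\infty X\le\|B\|_\infty^2+X^2$. So (5), (11) and Lemma 5 give

$$
\begin{gathered}
\|B\|_\infty^2+Y+\kappa\|\theta\|_4^2+\|\nabla u\|_4^2+\|\nabla B\|_{H^1}\le KW,\\
\|w\|_{H^1}\le K(W+\|\nabla w\|).
\end{gathered}\tag{13}
$$

The induction equation gives

$$
\|B_t-\nu\Delta B\|^2\le C\big(\|u\|_4^2\|\nabla B\|_4^2+\|B\|_\infty^2X^2\big)\le KXW.\tag{14}
$$

Hence $\|B_t\|\le KW$, and (a) follows.

**Proof of (b).** Apply $\mathcal D$ to the momentum equation in (10) and multiply by $w$. By (7) and $\mathcal D\omega=\operatorname{curl}w$,

$$
\frac12\frac d{dt}\|\sqrt\rho w\|^2+\mu\|\operatorname{curl}w\|^2=-\int\dot F\operatorname{div}w-\int FJ(\nabla u,\nabla w)+R,
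$$

where $|R|\le C\int\big(|\nabla u|^2+|S||\nabla u|+|\dot S|\big)|\nabla w|$. We have

$$\|\dot S\|\le C\big(\|B\|_4\|B_t\|_4+\|B\|_8\|u\|_8\|\nabla B\|_4\big),$$

so (13) gives $|R|\le K(W+\|B_t\|_4)\|\nabla w\|$.

In the first term on the right, substitute $\operatorname{div}w=\mathcal D\theta-J_0$. By (10), (7) and (8),

$$
\dot F=\kappa\mathcal D\theta-\kappa\theta^2+\gamma P\theta,\qquad \int\dot FJ_0=\frac d{dt}\int FJ_0-2\int FJ(\nabla u,\nabla w).
$$

Thus $\Psi=\frac12\|\sqrt\rho w\|^2-\int FJ_0$ satisfies

$$
\Psi'+\kappa\|\mathcal D\theta\|^2+\mu\|\operatorname{curl}w\|^2=\int(\kappa\theta^2-\gamma P\theta)\,\mathcal D\theta-3\int FJ(\nabla u,\nabla w)+R.\tag{15}
$$

By (13), both $\|\kappa\theta^2-\gamma P\theta\|$ and $\|\mathcal D\theta-\operatorname{div}w\|$ are at most $KW$. By Lemma 3, the second integral is bounded by $CYX\|\nabla w\|\le KW\|\nabla w\|$. Since $\kappa\ge\mu$, Young's inequality gives

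$$
\Psi'+\frac\mu4\|\nabla w\|^2\le K(W^2+\|B_t\|_4^2).
$$

Now differentiate the induction equation in time and multiply by $B_t$. Using $u_t=w-u\cdot\nabla u$ and (13), we get

$$
\begin{aligned}
\frac d{dt}\|B_t\|^2+\nu\|\nabla B_t\|^2&\le C\|(u\otimes B)_t\|^2\\
&\le C\big(\|w\|_4^2\|B\|_4^2+\|u\|_4^2\|\nabla u\|_4^2\|B\|_\infty^2+\|u\|_4^2\|B_t\|_4^2\big)\\
&\le K\big(W^2+\|\nabla w\|^2+\|B_t\|_4^2\big).
\end{aligned}
$$

Also $\|B_t\|_4^2\le KW\|\nabla B_t\|$ by (5). So for a large enough $K_1\ge2$ of the form $K$, the function $\Phi=K_1\Psi+\|B_t\|^2$ satisfies

$$
\Phi'+\|\nabla w\|^2+\frac\nu2\|\nabla B_t\|^2\le KW^2.\tag{16}
$$

Lemma 3 gives $|\int FJ_0|\le CYX^2\le KXW$, so $|\Phi|\le KW^2$. With (14) it also gives $W^2\le C\Phi+KXW$, and hence $W^2\le 2C\Phi+K$.

Multiply (16) by $\sigma$ and integrate. Since $\int_0^TW^2\le K$, this and (13) prove (b).

**Proof of (c).** By (a), $\|F\|+\|\omega\|\le K\kappa^{1/2}$. By (10) and (13),

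$$
\|\nabla F\|_4+\|\nabla\omega\|_4\le C(\|w\|_4+\|B\|_8\|\nabla B\|_8)\le K(W+\|\nabla w\|).
$$

The last inequality in (5), with (a) and (b), now gives the integral bound in (c).

Along a particle path, $\kappa\frac d{dt}\log\rho=-F-p$. Suppose $\rho>\frac32\hat\rho$ at time $t_1$, and let $t_0<t_1$ be the last earlier time at which $\rho=\frac32\hat\rho$. On $[t_0,t_1]$ we have $p\ge c:=P(\frac32\hat\rho)-P(\hat\rho)>0$.

Every $z\ge0$ satisfies $z\le c\sigma^{-1/2}+c^{-2}\sigma z^3$. Therefore

$$
\kappa\log\frac{\rho(t_1)}{\frac32\hat\rho}\le\int_{t_0}^{t_1}(\|F\|_\infty-c)\le c\int_0^1(t^{-1/2}-1)\,dt+c^{-2}\int_0^T\sigma\|F\|_\infty^3\le K\kappa^{1/2}.
$$

**Proof of (d).** Let $z=(u,B)$. On $[\tau,T]$, (b) and (13) bound $z$ in $W^{1,4}\subset C^{1/2}$. Since $u_t=w-u\cdot\nabla u$, (a) and (b) then bound $z_t$ in $L^2(\tau,T;L^2)$. By (5),

$$\|z(t)-z(s)\|_\infty^3\le C\|z(t)-z(s)\|\,\|\nabla z(t)-\nabla z(s)\|_4^2\le C(K,\tau)|t-s|^{1/2}.\qquad∎$$

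## 4. Global strong solutions

Fix $D$ so large that (3) implies $K\kappa^{-1/2}\le\log\frac76$ for the $K$ in the density bound (c).

**Proposition 7.** Under (3), every admissible solution extends to all times, with $\rho\le\frac74\hat\rho$.

*Proof.* By (c), the bound $\rho\le2\hat\rho$ improves to $\rho\le\frac74\hat\rho$. By continuity, the latter holds on the whole maximal interval $[0,T^*)$.

Suppose $T^*<\infty$, and work on $[T^*/2,T^*)$. In this proof only, constants may depend on $\lambda$, $T^*$ and the solution. By Proposition 6, $u$ and $B$ are bounded in $H^1\cap L^\infty$, and

$$g:=1+\|w\|_{H^1}^2+\|\theta\|_\infty+\|\omega\|_\infty$$

is integrable in time. Since $\dot\rho=-\rho\theta$, the density stays bounded away from zero. It remains to bound

$$N=e+\|\rho-\tilde\rho\|_{H^3}^2+\mu\|\nabla u\|_{H^2}^2+(\mu+\lambda)\|\theta\|_{H^2}^2+\|\nabla B\|_{H^2}^2 .$$

We use Moser's calculus inequalities [13, 14]. The composition estimate gives $\|p\|_{H^3}\le C\|\rho-\tilde\rho\|_{H^3}$, and the product estimate is

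$$\|\partial^\alpha f\,\partial^\beta h\|\le C\big(\|f\|_\infty\|h\|_{H^3}+\|h\|_\infty\|f\|_{H^3}\big),\qquad|\alpha|+|\beta|\le3 .$$

They bound the $H^2$ norms of $u\cdot\nabla u$, $\nabla p$, $\operatorname{div}S$ and $B_t-\nu\Delta B$ by $CN^{1/2}$.

For $|\alpha|\le2$, the momentum equation gives

$$
\rho\,\partial^\alpha u_t-\mathcal L\partial^\alpha u=-[\partial^\alpha,\rho]w-\rho\,\partial^\alpha(u\cdot\nabla u)+\partial^\alpha(\operatorname{div}S-\nabla p),
$$

where $\|[\partial^\alpha,\rho]w\|\le C\|\nabla\rho\|_{H^2}\|w\|_{H^1}$. The squared $L^2$ norm of the right side is therefore at most $CgN$. Multiply this equation by $-2\rho^{-1}\mathcal L\partial^\alpha u$, and multiply $\partial^\alpha$ of the induction equation by $-2\Delta\partial^\alpha B$. Summing over $\alpha$ and using $\|\mathcal Lv\|\ge\mu\|\Delta v\|$, we obtain

$$\frac d{dt}\big(N-\|\rho-\tilde\rho\|_{H^3}^2\big)+C^{-1}\|\nabla^2u\|_{H^2}^2\le CgN .$$

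The $H^3$ energy estimate for the mass equation, using the product estimate with $f=\nabla u$ and $h=\rho-\tilde\rho$, is

$$\frac d{dt}\|\rho-\tilde\rho\|_{H^3}^2\le C\|\nabla u\|_\infty N+C\|\nabla u\|_{H^3}N^{1/2}.$$

Adding the two and applying Young's inequality gives $N'\le C(g+\|\nabla u\|_\infty)N$.

Finally, we use the Beale–Kato–Majda inequality [1] in the form

$$\|\nabla u\|_\infty\le C\big(1+\|\nabla u\|+\|\theta\|_\infty+\|\omega\|_\infty\big)\log(e+\|u\|_{H^3}).$$

To see it, bound the low frequencies of $\nabla u$ by $C\|\nabla u\|$, each of the next $n$ dyadic blocks by $C(\|\theta\|_\infty+\|\omega\|_\infty)$, and the rest by $C2^{-n}\|u\|_{H^3}$. Then take $2^n\approx e+\|u\|_{H^3}$.

Hence $N'\le CgN\log N$, so $N$ is bounded. Local existence then extends the solution beyond $T^*$, a contradiction. ∎

## 5. The two limits

Both theorems use the same compactness step. Let $(\rho_n,u_n,B_n)$ be global weak solutions, possibly with different $\lambda$, that satisfy $0\le\rho_n\le2\hat\rho$, (a) and (d) uniformly. Assume that $\|\rho_n(0)-\rho_0\|\to0$ and that $(u_n,B_n)(0)$ converges weakly in $H^1$.

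The derivatives $\partial_t\rho_n$ are bounded in $L^\infty(0,\infty;H^{-1})$. By Arzelà–Ascoli, along a subsequence:

1. $(u_n,B_n)\to(u,B)$ locally uniformly in $\mathbb R^2\times(0,\infty)$. By (a), the convergence also holds in $L^2_{\rm loc}(\mathbb R^2\times[0,\infty))$, and weakly in $H^1$ for every $t$.
2. $\rho_n\to\rho$ in $C([0,T];H^{-1}_{\rm loc})$ for all $T$, and $\rho_n(t)-\tilde\rho\rightharpoonup\rho(t)-\tilde\rho$ in $L^2$ for every $t$.

So every term in the integrated form of (1) passes to the limit, except possibly $\nabla P$ and, when $\lambda\to\infty$, the term $(\mu+\lambda)\nabla\theta$. In particular the limit solves the mass equation.

Let $\chi_\ell=\chi(\cdot/\ell)$, where $0\le\chi\in C_c^\infty$ equals $1$ near the origin. Test (6) with $\chi_\ell$, take $\beta=(\rho-\tilde\rho)^2$, and let $\ell\to\infty$:

$$
\|\rho(t)-\tilde\rho\|^2=\|\rho_0-\tilde\rho\|^2-\int_0^t\!\!\int(\rho^2-\tilde\rho^2)\,\theta .\tag{17}
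$$

Thus $\rho-\tilde\rho$ is weakly continuous in $L^2$ and has continuous norm. It follows that $\rho-\tilde\rho\in C([0,\infty);L^2)$.

### Proof of Theorem 1

*Approximation.* By Lemma 5, $u_0\in H^1$. With standard mollifiers $\eta_n$, take the data

$$\Big((1-\tfrac1n)\,\eta_n*\rho_0+\tfrac1n\tilde\rho,\ \ \eta_n*u_0,\ \ \eta_n*B_0\Big).$$

Their densities lie in $[\tilde\rho/n,\hat\rho]$. After subtracting $(\tilde\rho,0,0)$, they belong to $H^3$ and converge in $L^2\times H^1\times H^1$. Their energies tend to $C_0$. For large $n$ the corresponding strong solutions are therefore admissible, and global by Proposition 7. Extract a limit as above.

*Strong convergence of the density.* Bars denote weak limits along a further subsequence. Since $\kappa$ is fixed, $F_n$ is bounded in $L^2(0,T;H^1)$. So item 2 gives $\overline{\rho F}=\rho\overline F$, and hence

$$\kappa\big(\overline{\rho\theta}-\rho\theta\big)=\overline{\rho P}-\rho\overline P=\operatorname*{w-lim}_n\,(\rho_n-\rho)\big(P(\rho_n)-P(\rho)\big)\ge0 .$$

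Let $h(s)=s\log(s/\tilde\rho)-s+\tilde\rho$. Then $sh'-h=s-\tilde\rho$ and $0\le h\le C(s-\tilde\rho)^2$. The defect $\delta=\overline{h(\rho)}-h(\rho)$ lies in $L^\infty(0,\infty;L^2)$. Since $h(s)-s^2/(4\hat\rho)$ is convex on $[0,2\hat\rho]$,

$$4\hat\rho\,\delta\ge\overline{\rho^2}-\rho^2\ge0.$$

Use (6) with $\beta=h$ and test function $\chi_\ell$, for $\rho_n$ and for $\rho$. Subtract and let $n\to\infty$. For almost every $t$,

$$
\int\delta(t)\chi_\ell=\int_0^t\!\!\int\Big(\delta\,u\cdot\nabla\chi_\ell-\big(\overline{\rho\theta}-\rho\theta\big)\chi_\ell\Big)\le\frac{Kt}\ell .
$$

Letting $\ell\to\infty$ gives $\delta=0$. Hence $\rho_n\to\rho$ in $L^2_{\rm loc}(\mathbb R^2\times[0,\infty))$. The pressure converges too, so the limit satisfies (1) in integrated form.

*Bounds.* We have $\dot u_n\to\dot u$ in distributions, hence weakly in $L^2(\tau,\infty;H^1)$ for each $\tau>0$. Strong convergence of $\rho_n$ identifies the weak limits of $\sqrt{\rho_n}\dot u_n$ and $F_n$ as $\sqrt\rho\dot u$ and $F$. So the limit inherits (a), (b) and (d) with $T=\infty$. Moreover,

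$$\|\nabla^2\mathbb Pu\|=\|\nabla\omega\|,\qquad\|\nabla|B|^2\|\le 2\|B\|_\infty X\le KW.$$

This proves (4), apart from the time continuity of $B$ and $\sqrt\rho u$.

*Continuity in time.* By (a), $\|B(t)-B(s)\|\le K|t-s|^{1/2}$. The momentum equation shows that $\rho u$ is Lipschitz in time with values in $H^{-1}$. For numbers $r,r'\ge0$ and vectors $y,y'$,

$$|\sqrt r\,y-\sqrt{r'}\,y'|^2=(ry-r'y')\cdot(y-y')+(\sqrt r-\sqrt{r'})^2\,y\cdot y' .$$

Since $(\sqrt r-\sqrt{r'})^2\le|r-r'|$ and $\|u(t)\|_{H^1}\le K$ for all $t\ge0$, this gives

$$\|(\sqrt\rho u)(t)-(\sqrt\rho u)(s)\|^2\le K\big(\|(\rho u)(t)-(\rho u)(s)\|_{H^{-1}}+\|\rho(t)-\rho(s)\|\big).$$

Hence $\sqrt\rho u\in C([0,\infty);L^2)$. ∎

### Proof of Theorem 2

Since $C_0\le M$, the solutions satisfy (a) and (d) uniformly in $\lambda$. The data $u_0^\lambda$ are bounded in $H^1$ by Lemma 5, and $\|\nabla(u_0^\lambda-v_0)\|=\|\operatorname{div}u_0^\lambda\|\to0$ by (2). Thus $u_0^\lambda\rightharpoonup v_0$ in $H^1$.

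The compactness step gives a limit $(\varrho,v,b)$ with the stated regularity, and locally uniform convergence of $(u^\lambda,B^\lambda)$. By (a), $\int_0^\infty\|\operatorname{div}u^\lambda\|^2\le K/\kappa$, so $\operatorname{div}v=0$. The two exceptional terms are gradients and vanish against divergence-free test functions. So the limit solves the incompressible system.

Finally, apply (17) to $\rho^\lambda$ and to $\varrho$. For every $t\ge0$,

$$\Big|\,\|\rho^\lambda(t)-\tilde\rho\|^2-\|\varrho(t)-\tilde\rho\|^2\Big|\le K(t/\kappa)^{1/2}\to0 .$$

Weak convergence and convergence of the norms give $\|\rho^\lambda(t)-\varrho(t)\|\to0$. ∎
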